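\documentclass[11pt,a4paper]{article}
\usepackage[textwidth=7in,textheight=25cm,nohead]{geometry}
\usepackage{amssymb,amsmath,amsthm,natbib}
\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\bibpunct{(}{)}{;}{a}{,}{,}
\def\ppn{\vskip 6pt \noindent }
\def\R{{\mathbb R}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\newcommand{\Hs}{\mathcal H}
\newcommand{\Ms}{\mathcal M}
\newcommand{\As}{\mathcal A}
\newcommand{\Bs}{\mathcal B}
\newcommand{\Es}{\mathcal E}
\newcommand{\Fs}{\mathcal F}
\newcommand{\ind}[1]{\mathbf 1_{\{#1\}}}

\begin{document}

\title{Mellin-Meijer-kernel density estimation on $\R^+$:\\ exact risk and a sharp minimax refinement}
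\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The Mellin-Meijer kernel estimator of Geenens (2017) estimates a density on $\R^+$ by multiplicative smoothing. Its mean integrated squared error with weight $x^{2c-1}$ was stated to be $O(n^{-4/5})$ under moment conditions. We determine exactly for which densities this is true, and find the leading term of the risk. That term includes a boundary layer which pointwise expansions miss. The risk can even be infinite, as it is for the Exponential density under the unweighted loss. We then smooth with a different Meijer $G$-function, through the Hankel transform. For the unweighted loss, one version of the new estimator is a {\it bona fide} density which has the expected asymptotic risk and no boundary term. Another attains the rate $n^{-2s/(2s+1)}$ with the exact local minimax constant, for every smoothness $s>0$ and every real $c$. Data-driven versions attain this constant adaptively under one further integrability condition, and have risk $o(n^{-4/5})$ at every density where the original estimator achieves $O(n^{-4/5})$.
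\end{abstract}

\section{Introduction}\label{sec:intro}

Let $X_1,\ldots,X_n$ be independent copies of a positive random variable $X$ with density $f$. A symmetric kernel with a fixed bandwidth is a poor tool for estimating $f$, as it ignores the boundary at 0 and treats the crowded head and the sparse tail alike. \citet{Geenens17} proposed to smooth each observation by multiplying it by a positive noise, whose relative spread decreases with the size of the observation. This gives the {\it Mellin-Meijer kernel estimator}
\begin{equation}\label{eqn:MM}
\hat f_\eta(x)=\frac1n\sum_{k=1}^n\frac1{X_k}L_{\gamma(X_k)}\Big(\frac{x}{X_k}\Big),\qquad \gamma(y)=\frac{\eta}{\sqrt{\eta^2+y}},
\end{equation}
where $\eta>0$ is a smoothing parameter and the densities $L_\gamma$ depend on two shape parameters $\xi$ and $\theta$ (Section \ref{subsec:Meijer}). The accuracy of an estimator $\bar f$ is measured by the weighted Mean Integrated Squared Error (MISE)
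\[
R(\bar f,f)=\E\int_0^\infty x^{2c-1}\big(\bar f(x)-f(x)\big)^2dx ,
\]
the usual MISE being the case $c=1/2$. The main result of that paper, its Theorem 4.1,\footnote{All references to statements in \citet{Geenens17} are to the arXiv version of July 2017.} asserts that
\begin{equation}\label{eqn:claim}
R(\hat f_\eta,f)=O(\eta^4)+O((n\eta)^{-1})
\end{equation}
when $f$ is twice continuously differentiable, $\E(X^{-\alpha})+\E(X^\beta)<\infty$, and
\begin{equation}\label{eqn:range}
\max\Big(2-\alpha,\frac{3-2\alpha}4,1-\frac{\xi}{\cos^2\theta}\Big)<c<\min\Big(\frac{3+2\beta}4,1+\frac{\xi}{\sin^2\theta}\Big).
\end{equation}
Its Proposition 4.1 extends (\ref{eqn:claim}), for $c=1/2$, to $\alpha>1/2$ provided that $\int(xf'')^2<\infty$. This is meant to cover densities which are positive at 0.

\ppn Several other methods reach comparable rates on $\R^+$. The modified Gamma kernel estimator of \citet{Chen00} has MISE of order $n^{-4/5}$, but does not integrate to one. Higher-order corrections of such estimators are studied in \citet{Igarashi20}. Following \citet{Bertin11}, \citet{Ouimet26} showed that the unmodified Gamma estimator is rate-minimax in $L_2$ over compactly supported H\"older classes of order at most 2, and not beyond. For $c=1/2$, Laguerre series estimators attain optimal rates over Sobolev-Laguerre balls \citep{Comte18,Comte20}. Closest to the present loss is the Mellin spectral cut-off of \citet{Brenner21}. It requires $\E(X^{2c-2})<\infty$, and for $c=1$ it is adaptive and optimal, up to constants, over Mellin-Sobolev balls. Exact minimax constants are classical for the unweighted loss and Fourier-Sobolev balls \citep{Pinsker80,Efromovich82,Golubev91,Rigollet06,Efromovich08}. However, a density with a jump at 0 lies in such a ball on $\R$ only for orders below $1/2$. We know of no necessary and sufficient condition for (\ref{eqn:claim}), and of no exact minimax constant for the smoothness scale generated by $\int x^{2c+1}f''^2$, which is the one relevant to (\ref{eqn:MM}).

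\ppn This paper supplies both. Theorem \ref{thm:exact} replaces (\ref{eqn:claim}) by an asymptotic equivalence, and Corollary \ref{cor:iff} characterises the densities for which (\ref{eqn:claim}) holds. The characterisation admits cases outside (\ref{eqn:range}). It also shows that the two statements quoted above need further hypotheses; in particular, the MISE of (\ref{eqn:MM}) is infinite whenever $f(0+)>0$. We then construct an estimator which needs only the moment $\E(X^{2c-3/2})$ and does not saturate at $n^{-4/5}$ (Theorem \ref{thm:filter}). Its local maximal risk cannot be improved, even by a constant factor, at any order of smoothness (Theorem \ref{thm:minimax}). A data-driven version satisfies an oracle inequality with leading constant arbitrarily close to one (Theorem \ref{thm:oracle}).

\ppn Section \ref{sec:prelim} gives the motivation and the analytic tools, and Section \ref{sec:est} describes the estimators. Their risks are studied in Section \ref{sec:asympt}, and data-driven smoothing in Section \ref{sec:select}. Section \ref{sec:ccl} lists some open questions. The longer proofs are collected in the Appendix.

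\section{Preliminaries}\label{sec:prelim}

\subsection{Motivation}\label{subsec:motiv}

Two formal computations explain what follows. At a fixed $x>0$, the bias of (\ref{eqn:MM}) is designed to be about $\frac12\eta^2xf''(x)$. This function integrates to $\frac12\eta^2f(0)$, whereas the true bias integrates to 0. The missing mass must lie where $\gamma$ is not small, that is, in a layer of width $\eta^2$ at the origin. If $f(0)>0$, the bias is therefore of order one in that layer.

\ppn Next, let $\Ms(f;z)=\int_0^\infty x^{z-1}f(x)\,dx$ be the Mellin transform, and set
\[
\As_cf=xf''+2cf'=x^{1-2c}(x^{2c}f')' .
\]
The Mellin transforms of $xf''$ and $\As_cf$ are $z(z-1)\Ms(f;z-1)$ and $(z-2c)(z-1)\Ms(f;z-1)$, which have the same modulus on the line $\Re(z)=c$. By Parseval's identity, a bias proportional to $\As_cf$ costs the same as one proportional to $xf''$. Moreover, $\As_c$ is symmetric for the weight $x^{2c-1}$. This suggests smoothing with functions of $\As_c$.

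\subsection{Weighted spaces}

Let $\Hs_c$ be the Hilbert space with norm $\|h\|_c^2=\int_0^\infty x^{2c-1}h^2(x)\,dx$, so that $\|h/x\|_c=\|h\|_{c-1}$. Derivatives are taken in the sense of distributions on $(0,\infty)$, and $D=x\,d/dx$. If $xf''\in\Hs_c$, we work with the continuously differentiable version of $f$. For a density $f$, put
\[
V(f)=\int_0^\infty x^{2c-3/2}f(x)\,dx .
\]

\begin{lemma}\label{lem:hardy}
Suppose that $f$ and $xf''$ belong to $\Hs_c$.
$(i)$ If $c>0$ or $f/x\in\Hs_c$, then $f'\in\Hs_c$.
$(ii)$ If $0<c<1$, then $f(0+)$ exists and $f(x)=f(0+)+o(x^{1-c})$ as $x\to0$.
$(iii)$ If $c>1$, or if $c\le1/2$ and $\int x^{2c-2}|f|<\infty$, then $f/x\in\Hs_c$.
\end{lemma}
\begin{proof} Given in Appendix \ref{app:proofs}. \end{proof}

\subsection{Meijer kernels}\label{subsec:Meijer}

Fix $\xi>0$ and $\theta\in[0,\pi/2]$. For $\gamma\in(0,1]$, the kernel $L_\gamma$ of \citet{Geenens17} is the density of
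\[
\varepsilon_\gamma=\nu\,(G_1/G_2)^\xi,\qquad \nu=1+\frac{\gamma^2}2\Big(1+\frac{\cos2\theta}{\xi}\Big).
\]
Here $G_1$ and $G_2$ are independent Gamma variables with mean 1 and shapes $\xi^2/(\gamma^2\cos^2\theta)$ and $\xi^2/(\gamma^2\sin^2\theta)$; a variable with infinite shape equals 1. We call the kernel {\it admissible} if
\[
3\xi+\cos2\theta>0\qquad\text{and}\qquad 1-\frac{\xi}{\cos^2\theta}<c<1+\frac{\xi}{\sin^2\theta}.
\]
The first condition only says that $\nu>0$ for all $\gamma\in(0,1]$. The second is already part of (\ref{eqn:range}).

\subsection{The Hankel transform}

For $\mu\ge-1/2$, let $\psi(u)=\sqrt u\,J_\mu(u)$, where $J_\mu$ is the Bessel function. We use the following standard facts \citep{Watson44,Titchmarsh48}. The function $\psi$ is bounded, and
\begin{equation}\label{eqn:psi}
\psi(u)=\sqrt{2/\pi}\,\cos(u-\mu\pi/2-\pi/4)+o(1)\qquad\text{as }u\to\infty .
\end{equation}
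The function $r\mapsto\psi(tr)$ solves $\Bs g=t^2g$, where $\Bs=-d^2/dr^2+(\mu^2-\frac14)r^{-2}$. The Hankel transform $H_\mu g(t)=\int_0^\infty\psi(tr)g(r)\,dr$ extends from $L_1\cap L_2$ to an isometry of $L_2(\R^+)$ which is its own inverse.

\ppn Throughout, $r$ and $x$ are linked by $r=2\sqrt x$. The map $Uf(r)=x^{c-1/4}f(x)$ is an isometry from $\Hs_c$ onto $L_2(\R^+)$, hence so is $\Phi=H_\mu U$. We measure smoothness of order $s>0$ by
\[
[f]_s^2=\int_0^\infty t^{2s}(\Phi f)^2(t)\,dt .
\]
The {\it default order} is $\mu=2c-1$ if $c>1/4$, and $\mu=1-2c$ otherwise. With it, $[f]_2$ is the functional which governs the bias of (\ref{eqn:MM}).

\begin{proposition}\label{prop:norm}
Let $\mu$ be the default order and $f,xf''\in\Hs_c$. If $c>1/4$ or $f/x\in\Hs_c$, then $[f]_2=\|xf''\|_c$.
\end{proposition}
\begin{proof} Given in Appendix \ref{app:proofs}. \end{proof}

So no condition at the origin is needed when $c>1/4$. This is the whole range of $c$ in which $f(0+)>0$ is compatible with $V(f)<\infty$.

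\begin{example}\label{ex:gamma}
{\bf Gamma density:} Let $f(x)=x^{\alpha-1}e^{-x}/\Gamma(\alpha)$ and $\mu=2c+2\alpha-3\ge-1/2$. Weber's first exponential integral \citep[Section 13.3]{Watson44} gives $\Phi f(t)=\sqrt2\,t^{\mu+1/2}e^{-t^2}/\Gamma(\alpha)$, so that $[f]_s<\infty$ for all $s$. For the Exponential density and $c>1/4$, this $\mu$ is the default order.
\end{example}

\section{Mellin-Meijer and Hankel density estimation}\label{sec:est}

\subsection{The boundary layer}

The expectation of (\ref{eqn:MM}) is $T_\eta f$, where $T_\eta h(x)=\int_0^\infty y^{-1}L_{\gamma(y)}(x/y)h(y)\,dy$. As $\gamma(y)$ depends only on $y/\eta^2$,
\begin{equation}\label{eqn:scale}
T_\eta\{h(\cdot/\eta^2)\}=(T_1h)(\cdot/\eta^2).
\end{equation}
The effect of the layer on a density behaving like $x^{\alpha-1}$ at 0 is thus described by the constant
\[
B_{c,\alpha}=\|T_1(x^{\alpha-1})-x^{\alpha-1}\|_c^2 .
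\]
No choice of $\xi$ and $\theta$ makes it vanish.

\begin{proposition}\label{prop:layer}
Let the kernel be admissible. If $0<\alpha<2$ and $0<c+\alpha-1<1$, or if $\alpha=c=1$, then $0<B_{c,\alpha}<\infty$.
\end{proposition}
\begin{proof} Given in Appendix \ref{app:proofs}. \end{proof}

\subsection{The Hankel estimator}

If $f\in\Hs_c$ is a density with $V(f)<\infty$, then $\int Uf\,dr=\E(X^{c-3/4})<\infty$. An unbiased estimator of $\Phi f(t)$ is
\[
\hat\Phi(t)=\frac1n\sum_{k=1}^nZ_k(t),\qquad Z_k(t)=X_k^{c-3/4}\,\psi\big(2t\sqrt{X_k}\big).
\]
A {\it filter} is an integrable function $\lambda:\R^+\to[0,1]$. It defines the {\it Hankel estimator}
\begin{equation}\label{eqn:Hankel}
\tilde f_\lambda(x)=\Phi^{-1}(\lambda\hat\Phi)(x)=x^{1/4-c}\int_0^\infty\lambda(t)\hat\Phi(t)\,\psi(2t\sqrt x)\,dt .
\end{equation}
Since $J_\mu(2\sqrt x)$ is a Meijer function of type $G^{1,0}_{0,2}$, this estimator is again built from multiplicative convolutions with a $G$-function. For $c=1/2$, $\mu=0$ and $\lambda(t)=e^{-\eta^2t^2/2}$, Weber's second exponential integral \citep[Section 13.31]{Watson44} gives
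\begin{equation}\label{eqn:chi}
\tilde f_\lambda(x)=\frac1n\sum_{k=1}^n\frac2{\eta^2}\,e^{-2(x+X_k)/\eta^2}I_0\Big(\frac{4\sqrt{xX_k}}{\eta^2}\Big),
\end{equation}
with $I_0$ the modified Bessel function. Each summand is a rescaled non-central $\chi^2_2$ density, so (\ref{eqn:chi}) is a {\it bona fide} density.

\begin{remark}
Smoothing with functions of a self-adjoint operator is an established idea; see \citet{Botev10} for diffusions and \citet{Cleanthous20} for general multipliers. The kernel in (\ref{eqn:chi}) is that of the modified Sz\'asz operator of \citet{Mazhar85}. For other filters (\ref{eqn:Hankel}) may take negative values. As in \citet{Gajek86}, projecting it on the closed convex set $\{h\in\Hs_c:h\ge0,\int h\le1\}$ can only reduce the loss.
\end{remark}

\section{Asymptotic properties}\label{sec:asympt}

We use the following assumptions.

\begin{assumption}\label{ass:iid} The observations are i.i.d.\ with density $f$ on $(0,\infty)$. \end{assumption}
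\begin{assumption}\label{ass:kern} The Meijer kernel in (\ref{eqn:MM}) is admissible. \end{assumption}
\begin{assumption}\label{ass:V} $f\in\Hs_c$ and $V(f)<\infty$. \end{assumption}

None of them involves smoothness. Assumption \ref{ass:kern} concerns only the Mellin-Meijer estimator, and the first theorem shows that Assumption \ref{ass:V} is necessary for that estimator to have finite risk. We write $a\sim b$ when $a/b\to1$.

\begin{theorem}\label{thm:exact}
Under Assumptions \ref{ass:iid} and \ref{ass:kern}, for any $n$ and $\eta$, the risk $R(\hat f_\eta,f)$ is finite if and only if Assumption \ref{ass:V} holds and $\E(X^{2c-2})<\infty$. In that case the following hold as $\eta\to0$.

\noindent$(i)$ $\|T_\eta f-f\|_c\to0$ and, uniformly in $n$,
\[
R(\hat f_\eta,f)=\|T_\eta f-f\|_c^2+\frac{V(f)}{2\sqrt\pi\,n\eta}\,(1+o(1)).
\]
$(ii)$ If $xf''\notin\Hs_c$, then $\eta^{-4}\|T_\eta f-f\|_c^2\to\infty$.

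\noindent$(iii)$ If $xf''\in\Hs_c$, then
\begin{equation}\label{eqn:bias}
\|T_\eta f-f\|_c^2\sim\frac{\eta^4}4\int_0^\infty x^{2c+1}f''^2(x)\,dx+B_c\,f^2(\eta^2)\,\eta^{4c},
\end{equation}
where $B_c=B_{c,1}\in(0,\infty)$ if $0<c\le1$, and $B_c=0$ otherwise.

\noindent When $c>0$, parts $(ii)$ and $(iii)$ hold for every density $f\in\Hs_c$, without moment conditions.
\end{theorem}
\begin{proof} Given in Appendix \ref{app:proofs}. \end{proof}

\begin{corollary}\label{cor:iff}
Under Assumptions \ref{ass:iid} and \ref{ass:kern}, the following are equivalent:
\begin{itemize}\itemsep0em
\item[$(a)$] (\ref{eqn:claim}) holds along every sequence $\eta_n\to0$;
\item[$(b)$] $R(\hat f_{\eta_n},f)=O(n^{-4/5})$ for some sequence $\eta_n\to0$;
\item[$(c)$] $f$ and $xf''$ belong to $\Hs_c$ and $\E(X^{2c-2}+X^{2c-3/2})<\infty$; in addition, $f(0+)=0$ if $1/2<c<1$, and $f$ is bounded near 0 if $c=1$.
\end{itemize}
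\end{corollary}
\begin{proof}
Suppose $(c)$. If $0<c\le1/2$, the moment condition forces $f(0+)=0$. So by Lemma \ref{lem:hardy}$(ii)$ the last term of (\ref{eqn:bias}) is $o(\eta^4)$ for $c\ne1$, and it is $O(\eta^4)$ for $c=1$. This gives $(a)$, which gives $(b)$ with $\eta_n=n^{-1/5}$.

Suppose $(b)$. The variance term yields $n^{-1/5}=O(\eta_n)$, so the squared bias is $O(\eta_n^4)$. By $(ii)$, $xf''\in\Hs_c$. By $(iii)$, $f(\eta_n^2)=O(\eta_n^{2-2c})$ if $0<c\le1$, whence $f(0+)=0$ if $1/2<c<1$. Let $c=1$. No density is affine on $(0,\infty)$, so $(iii)$ also gives $\eta_n=O(n^{-1/5})$. Thus every small $x$ is within a bounded ratio of some $\eta_n^2$. As $|f(x)-f(y)|\le\|f'\|_c\,|\log(x/y)|^{1/2}$ and $f'\in\Hs_c$, $f$ is bounded near 0.
\end{proof}

Three examples show how this differs from the statements of \citet{Geenens17}. Take $\xi=1$ and $\theta=\pi/4$. The density proportional to $e^{-x-1/x}(2+\sin e^x)$ is smooth and has all moments, but $xf''\notin\Hs_c$. It is therefore a counterexample to Theorem 4.1 of that paper. The Exponential density satisfies the hypotheses of its Proposition 4.1, but $\E(X^{-1})=\infty$. The MISE is thus infinite for all $n$ and $\eta$, and even the integrated squared bias has order $\eta^2$. In the other direction, the Exponential density with $c=1$ lies outside (\ref{eqn:range}) but satisfies (\ref{eqn:claim}), and the layer then contributes to the leading constant.

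\ppn For densities with a power-law head, the rate below the threshold $c=2-\alpha$ of (\ref{eqn:range}) can also be identified.

\begin{proposition}\label{prop:power}
Under Assumptions \ref{ass:iid}-\ref{ass:V}, let $f$ be twice continuously differentiable on $(0,\infty)$ with $\int_1^\infty x^{2c+1}f''^2<\infty$. Suppose that, for some $a,\alpha>0$, $D^j(f-ax^{\alpha-1})=o(x^{\alpha-1})$ as $x\to0$, $j=0,1,2$. If $c\le1-\alpha/2$, the risk of (\ref{eqn:MM}) is infinite. If $1-\alpha/2<c<2-\alpha$, then with $\rho=c+\alpha-1\in(0,1)$ and as $\eta\to0$,
\[
R(\hat f_\eta,f)\sim a^2B_{c,\alpha}\,\eta^{4\rho}+\frac{V(f)}{2\sqrt\pi\,n\eta},
\]
so that the best rate is $n^{-4\rho/(4\rho+1)}$.
\end{proposition}
\begin{proof} Given in Appendix \ref{app:proofs}. \end{proof}

We now turn to the Hankel estimator. Here $c\in\R$ and $\mu\ge-1/2$ are arbitrary.

\begin{theorem}\label{thm:filter}
Under Assumptions \ref{ass:iid} and \ref{ass:V}, let $[f]_s<\infty$ and $\lambda(t)=K(\eta t)$, where $K$ is a filter with $1-K(t)\le\kappa t^s$ for some $\kappa>0$. Then, for all $n$ and $\eta$,
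\[
R(\tilde f_\lambda,f)\le\kappa^2\eta^{2s}[f]_s^2+\frac{V(f)\sup\psi^2}{n\eta}\int_0^\infty K^2 .
\]
If also $1-K(t)\sim\kappa t^s$ as $t\to0$, then as $\eta\to0$, uniformly in $n$,
\[
R(\tilde f_\lambda,f)\sim\kappa^2\eta^{2s}[f]_s^2+\frac{V(f)}{\pi n\eta}\int_0^\infty K^2 .
\]
\end{theorem}
\begin{proof}
Put $w_f(r)=x^{2c-1}f(x)$, so that $\int w_f\,dr=V(f)$. Then $v_f(t):=\E Z_1^2(t)=\int w_f(r)\psi^2(tr)\,dr$ satisfies
\begin{equation}\label{eqn:v}
v_f\le V(f)\sup\psi^2\qquad\text{and}\qquad v_f(t)\to V(f)/\pi\quad\text{as }t\to\infty,
\end{equation}
by (\ref{eqn:psi}), dominated convergence and the Riemann-Lebesgue lemma. Since $\Phi$ is an isometry,
\begin{equation}\label{eqn:risk}
R(\tilde f_\lambda,f)=\int_0^\infty(1-\lambda)^2(\Phi f)^2+\frac1n\int_0^\infty\lambda^2\{v_f-(\Phi f)^2\}.
\end{equation}
The bound is immediate. The equivalence follows by dominated convergence in each integral, as $\int\lambda^2(\Phi f)^2\le\|f\|_c^2$.
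\end{proof}

With $\eta=n^{-1/(2s+1)}$, the risk is $O(n^{-2s/(2s+1)})$ uniformly over all densities in $\Hs_c$ with $[f]_s$ and $V(f)$ bounded. For the Exponential density, Example \ref{ex:gamma} and (\ref{eqn:risk}) show that $\lambda(t)=\ind{t\le\sqrt{\log n}}$ gives a MISE of order $\sqrt{\log n}/n$. Also, (\ref{eqn:chi}) has the property which was claimed for (\ref{eqn:MM}).

\begin{corollary}\label{cor:chi}
Under Assumption \ref{ass:iid}, if $\int(xf'')^2<\infty$ and $\E(X^{-1/2})<\infty$, then as $\eta\to0$ the MISE of (\ref{eqn:chi}) is equivalent to
\[
\frac{\eta^4}4\int_0^\infty(xf''(x))^2dx+\frac{\E(X^{-1/2})}{2\sqrt\pi\,n\eta}.
\]
\end{corollary}
\begin{proof}
By Hardy's inequality (\ref{eqn:hardy}), $f'$ has a limit at infinity, necessarily 0, and $f'\in L_2$. So $f$ is uniformly continuous and integrable, hence bounded and in $L_2$. Apply Proposition \ref{prop:norm} and Theorem \ref{thm:filter} with $K(t)=e^{-t^2/2}$.
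\end{proof}

The next theorem shows that a suitable filter cannot be improved on by any estimator. As in \citet{Golubev91}, the statement is local. For a density $f_0$, $Q>0$ and $\epsilon\in(0,1)$, let
\[
\Fs_\epsilon=\big\{f\text{ a density}:\ |f-f_0|\le\epsilon f_0,\ \ [f-f_0]_s^2\le Q\big\},
\]
and define
\[
P=\{(2s+1)Q\}^{\frac1{2s+1}}\Big(\frac{sV(f_0)}{\pi(s+1)}\Big)^{\frac{2s}{2s+1}},\qquad
N_n=\Big(\frac{\pi(s+1)(2s+1)Q\,n}{sV(f_0)}\Big)^{\frac1{2s+1}} .
\]
Let $\lambda_n(t)=1$ for $t\le\sqrt{N_n}$, and $\lambda_n(t)=(1-(t/N_n)^s)_+$ otherwise.

\begin{theorem}\label{thm:minimax}
Let $s>0$, and let $f_0$ be a density which is continuous on $(0,\infty)$, satisfies Assumption \ref{ass:V} and has $[f_0]_s<\infty$. Then
\[
P\le\liminf_{n\to\infty}n^{\frac{2s}{2s+1}}\inf_{\bar f}\sup_{f\in\Fs_\epsilon}R(\bar f,f)\le\limsup_{n\to\infty}n^{\frac{2s}{2s+1}}\sup_{f\in\Fs_\epsilon}R(\tilde f_{\lambda_n},f)\le(1+\epsilon)P,
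\]
where the infimum is over all estimators.
\end{theorem}
\begin{proof} Given in Appendix \ref{app:proofs}. \end{proof}

Letting $\epsilon\to0$ identifies $P$ as the exact local minimax constant. It is the constant of \citet{Pinsker80} multiplied by $V(f_0)^{2s/(2s+1)}$, so the moment $\E(X^{2c-3/2})$ is intrinsic to the problem.

\begin{remark}
Let $s=2$, with $\mu$ and $f_0$ as in Proposition \ref{prop:norm}. The theorem remains true if the second constraint in $\Fs_\epsilon$ is replaced by $\int x^{2c+1}(f''-f_0'')^2\le Q$. Indeed, by that proposition the new class is contained in $\Fs_\epsilon$, and the two constraints agree on the smooth, compactly supported perturbations used for the lower bound.
\end{remark}

\section{Smoothing parameter selection}\label{sec:select}

The filter $\lambda_n$ depends on $s$, $Q$ and $V(f_0)$. We avoid this by blockwise Stein shrinkage, which \citet{Rigollet06} and \citet{Efromovich08} applied to the empirical characteristic function. Two features differ here. The noise level is unknown, and the $Z_k$ may be unbounded with only two finite moments.

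\ppn Fix $\omega\in(0,1]$ and let $n\ge3$. Put $t_j=\{(1+1/\log n)^j-1\}\log^2n$ and $I_j=[t_{j-1},t_j)$, and let $J$ be the first index with $t_J\ge n^\omega$. Define $\check f_\omega$ by (\ref{eqn:Hankel}), with the random filter that vanishes on $[t_J,\infty)$ and equals
\[
\hat\lambda_j=\Bigg(1-\frac{\sum_{k}\int_{I_j}Z_k^2}{\int_{I_j}(\sum_kZ_k)^2}\Bigg)_+
\]
on $I_j$, $1\le j\le J$ (with $\hat\lambda_j=0$ if the denominator vanishes). Finally, let $W(f)=\int_0^\infty x^{4c-5/2}f^2(x)\,dx$.

\begin{theorem}\label{thm:oracle}
Let $f_0$ be a density satisfying Assumption \ref{ass:V}, and $\epsilon\in(0,1)$. There is a sequence $r_n=o(n^{\omega-1})$ such that, for all large $n$,
\[
R(\check f_\omega,f)\le(1+2\epsilon)\Big\{\int_0^\infty(1-\lambda)^2(\Phi f)^2+\frac{V(f_0)}{\pi n}\int_0^\infty\lambda^2\Big\}+r_n
\]
for all densities $f$ with $|f-f_0|\le\epsilon f_0$ and all nonincreasing filters $\lambda$ vanishing on $[n^\omega,\infty)$. If $W(f_0)<\infty$, one can take $r_n=O(n^{-1}\log^2n)$.
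\end{theorem}
\begin{proof} Given in Appendix \ref{app:proofs}. \end{proof}

As $W(f)\le V(f)\sup x^{2c-1}f(x)$, the extra condition holds for $c=1/2$ whenever $f_0$ is bounded. This includes all densities in Corollary \ref{cor:chi}.

\begin{corollary}\label{cor:adapt}
$(i)$ In the setting of Theorem \ref{thm:minimax}, if $W(f_0)<\infty$, then
\[
\limsup_{n\to\infty}n^{\frac{2s}{2s+1}}\sup_{f\in\Fs_\epsilon}R(\check f_1,f)\le(1+2\epsilon)P,
\]
although $\check f_1$ does not depend on $s$, $Q$, $\epsilon$ or $f_0$.

\noindent$(ii)$ If $f$ satisfies Assumption \ref{ass:V} and $[f]_2<\infty$, then $R(\check f_{1/5},f)=o(n^{-4/5})$. With the default order, this applies to every density satisfying the equivalent conditions of Corollary \ref{cor:iff}.
\end{corollary}
\begin{proof}
For $(i)$, take $\lambda=\lambda_n$ and use (\ref{eqn:pinsker}). For $(ii)$, take $f_0=f$ and $\lambda(t)=\ind{t<\delta n^{1/5}}$ with $\delta\in(0,1)$. The first integral is $o(n^{-4/5})$ because $[f]_2<\infty$, and the second term is $\delta V(f)n^{-4/5}/\pi$. Let $\delta\to0$. The last claim follows from Lemma \ref{lem:hardy}$(iii)$ and Proposition \ref{prop:norm}.
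\end{proof}

By Theorem \ref{thm:exact}, no sequence $\eta_n\to0$ gives (\ref{eqn:MM}) a risk $o(n^{-4/5})$ at any density. Part $(ii)$ concerns a fixed $f$, so it is compatible with Theorem \ref{thm:minimax}; see \citet{Brown97} for this general phenomenon.

\section{Concluding remarks and perspectives}\label{sec:ccl}

Three things limit the Mellin-Meijer estimator. Small observations produce narrow bumps, which makes $\E(X^{2c-2})<\infty$ necessary. Conservation of mass creates a boundary layer. The bias saturates at order $\eta^2$. The Hankel estimator needs only $\E(X^{2c-3/2})<\infty$, accommodates $f(0+)>0$ whenever that moment allows it, and exploits smoothness of any order.

\ppn Some questions remain. A head of order $x^{\alpha-1}$ with $\alpha$ not an integer is best handled by a matching order $\mu$, as in Example \ref{ex:gamma}, and we have not studied how to select $\mu$ from the data. We do not know whether the condition $W(f_0)<\infty$ can be dropped from Corollary \ref{cor:adapt}$(i)$. Our smoothness classes weight derivatives differently from the Mellin-Sobolev classes of \citet{Brenner21}, so neither set of results contains the other. Finally, finite-sample performance has not been examined here.

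\appendix
\section*{Appendix}

\section{Further properties of Meijer kernels}\label{app:kern}

In this section the kernel is admissible, and $C$ denotes constants which do not depend on $\gamma$ or $\eta$. Let $\ell(\gamma,\cdot)$ be the density of $\log\varepsilon_\gamma$, and $m_j(\gamma)$ its $j$th moment.

\begin{lemma}\label{lem:kern}
Let $0<a_-<\xi/\cos^2\theta$, $0<a_+<\xi/\sin^2\theta$ and $\Es(z)=\min(e^{a_-z},e^{-a_+z})$. For $\gamma\in(0,1]$, $t\in\R$ and $0\le j\le3$,
\begin{gather}
|(\gamma\partial_\gamma)^j\ell(\gamma,t)|\le C\gamma^{-1}\Es(t/\gamma),\label{eqn:env}\\
|(\gamma\partial_\gamma)^j(m_1-\gamma^2/2)|+|(\gamma\partial_\gamma)^j(m_2-\gamma^2)|\le C\gamma^4.\label{eqn:mom}
\end{gather}
Moreover, $\gamma\ell(\gamma,\gamma z)\to(2\pi)^{-1/2}e^{-z^2/2}$ as $\gamma\to0$.
\end{lemma}
\begin{proof}
From the density of the $F$-distribution (or of the Gamma distribution, if $\theta\in\{0,\pi/2\}$), $\ell=e^{-\Lambda}/\int e^{-\Lambda}dt$, where
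\[
\Lambda=\gamma^{-2}\Psi(t-\log\nu),\qquad\Psi(t)=\int_0^t\frac{\xi(e^{u/\xi}-1)}{\cos^2\theta+e^{u/\xi}\sin^2\theta}\,du .
\]
We have $\Psi''>0$, $\Psi(0)=\Psi'(0)=0$, $\Psi''(0)=1$, and $|\Psi^{(j)}|\le C(1+\Psi)$ for $j\le3$. Also $(\gamma\partial_\gamma)^j\log\nu=O(\gamma^2)$. Hence $|(\gamma\partial_\gamma)^j\Lambda|\le C(1+\Lambda)$, and $|(\gamma\partial_\gamma)^je^{-\Lambda}|\le C_\delta e^{-(1-\delta)\Lambda}$ for each $\delta\in(0,1)$.

The range of $\Psi'$ is $(-\xi/\cos^2\theta,\xi/\sin^2\theta)$. On compact subsets of it, the convex conjugate satisfies $\Psi^*(a)\le Ca^2$. For fixed $a$ in that range, $\Psi(t)\ge\gamma at-\Psi^*(\gamma a)$ therefore gives $\Lambda\ge at/\gamma-C$. Taking $a=\pm a_\pm/(1-\delta)$ with $\delta$ small, we obtain
\[
|(\gamma\partial_\gamma)^je^{-\Lambda}|\le C\Es(t/\gamma).
\]
It follows that $(\gamma\partial_\gamma)^j\int e^{-\Lambda}dt=O(\gamma)$. At $t=\gamma z$, $\Lambda\to z^2/2$ as $\gamma\to0$. By dominated convergence, $\gamma^{-1}\int e^{-\Lambda}dt$ is positive and continuous on $(0,1]$ with limit $\sqrt{2\pi}$ at 0. This proves (\ref{eqn:env}) and the last claim.

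If $G$ is Gamma with mean 1 and shape $q$, then $\log G$ has mean $(\log\Gamma)'(q)-\log q=-1/(2q)+O(q^{-2})$ and variance $(\log\Gamma)''(q)=1/q+O(q^{-2})$. These expansions may be differentiated termwise. So $m_1=\log\nu-\gamma^2\cos(2\theta)/(2\xi)+O(\gamma^4)$ and $m_2-m_1^2=\gamma^2+O(\gamma^4)$, with remainders stable under $\gamma\partial_\gamma$. This is (\ref{eqn:mom}).
\end{proof}

Unless stated otherwise we choose $a_\pm$ with $-a_-<c-1<a_+$. The next lemma expands in the sample point, as is customary for variable bandwidths \citep{Hall90}, but controls the remainder on the whole half-line. In it, $\gamma$ stands for the function $\gamma(x)$.

\begin{lemma}\label{lem:expand}
Whenever the right-hand side is finite, $T_\eta h$ is defined almost everywhere and
\begin{align}
\|T_\eta h\|_c&\le C\|h\|_c,\label{eqn:T0}\\
\|T_\eta h-h\|_c&\le C\textstyle\sum_{j=0}^2\|\gamma^2D^jh\|_c,\label{eqn:T2}\\
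\|T_\eta h-h-\tfrac12\gamma^2x^2h''\|_c&\le C\textstyle\sum_{j=0}^3\|\gamma^3D^jh\|_c.\label{eqn:T3}
\end{align}
\end{lemma}
\begin{proof}
Use the variable $u=\log x$ and put $p(u)=xh(x)$. Then $\|h\|_c=\|p\|_*$, where $\|p\|_*^2=\int e^{2(c-1)u}p^2\,du$. Regard $\gamma$ as a function of $u$, and note that $(\log\gamma)'=-(1-\gamma^2)/2$. With $g_t(u)=\ell(\gamma(u),t)p(u)$, the value of $xT_\eta h(x)$ at $x=e^v$ is $\int g_t(v-t)\,dt$.

Let $M\in\{2,3\}$. Expanding $g_t$ about $v$ and integrating in $t$ gives
\[
\int g_t(v-t)\,dt=\sum_{j<M}\frac{(-1)^j}{j!}(m_jp)^{(j)}(v)+\varrho(v).
\]
By (\ref{eqn:env}), with $q=\gamma^M\sum_{j\le M}|p^{(j)}|$ and $k(\gamma,t)=\gamma^{-1}|t/\gamma|^M\Es(t/\gamma)$, the remainder satisfies
\[
|\varrho(v)|\le C\int_0^1\!\!\int k(\gamma(v-\sigma t),t)\,q(v-\sigma t)\,dt\,d\sigma .
\]
We claim that the inner integral has $*$-norm at most $C\|q\|_*$, uniformly in $\sigma\in(0,1]$.

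For $|t|\le1$, the ratio $\gamma(v-\sigma t)/\gamma(v)$ lies in $[e^{-1/2},e^{1/2}]$, so $k\le C\gamma(v)^{-1}e^{-a|t|/\gamma(v)}$ for some $a>0$. After multiplication by $e^{(c-1)v}$, this part is bounded by $C$ times the Hardy-Littlewood maximal function of $e^{(c-1)u}q(u)$ at $v$. The maximal operator is bounded on $L_2(\R)$. For $|t|>1$, we have $\Es(t/\gamma)\le\Es(t)e^{-\min(a_-,a_+)(1/\gamma-1)}$, so $k\le C|t|^M\Es(t)$. By Minkowski's inequality this part has norm at most $C\|q\|_*\int|t|^M\Es(t)e^{(c-1)\sigma t}dt\le C\|q\|_*$. This proves the claim, and also the absolute convergence of $\int g_t(v-t)\,dt$ for almost all $v$.

The same estimate with $M=0$ and $\sigma=1$ is (\ref{eqn:T0}). The case $M=2$ and (\ref{eqn:mom}) give (\ref{eqn:T2}). Finally, (\ref{eqn:mom}) and $D(x\gamma^2)=x\gamma^4$ give
\[
-(m_1p)'+\tfrac12(m_2p)''=\tfrac12x\gamma^2(D^2h-Dh)+O\big(x\gamma^4\textstyle\sum_{j\le2}|D^jh|\big).
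\]
As $D^2h-Dh=x^2h''$, the case $M=3$ yields (\ref{eqn:T3}).
\end{proof}

Distant observations can affect the bias of a variable-bandwidth estimator \citep{Hall95}. The next lemma deals with this effect, which here comes from the observations near 0.

\begin{lemma}\label{lem:weak}
Let $h\ge0$ with $\int_0^\infty(1+y)^{-3}h(y)\,dy<\infty$. Let $\varphi$ be smooth, constant near 0 and zero near infinity. Put $A_\eta=\eta^{-2}\int\varphi\,(T_\eta h-h)$ and $A=\frac12\int(y\varphi)''h$.
$(i)$ If $\varphi\ge0$ and $\varphi(0)=0$, then $\liminf_{\eta\to0}A_\eta\ge A$.
$(ii)$ If $h(y)=O(y^{-a})$ as $y\to0$ for some $a<\xi/\sin^2\theta$, then $A_\eta\to A$.
\end{lemma}
\begin{proof}
Let $\varphi$ be constant on $[0,x_0]$ and zero on $[x_1,\infty)$. Then $A_\eta=\int d_\eta h$, where $d_\eta(y)=\eta^{-2}\{\E\varphi(y\varepsilon_{\gamma(y)})-\varphi(y)\}$. On $[x_0/e,ex_1]$, a Taylor expansion in $\log\varepsilon_\gamma$ and Lemma \ref{lem:kern} give, uniformly,
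\[
d_\eta=\eta^{-2}\{\tfrac12\gamma^2(D\varphi+D^2\varphi)+O(\gamma^3)\}\to\tfrac12(y\varphi)'' .
\]
For $y>ex_1$, (\ref{eqn:env}) and $\gamma^2\le\eta^2/y$ give $\P(y\varepsilon_\gamma<x_1)\le Ce^{-a_-/\gamma}\le C\eta^6y^{-3}$. So this region contributes $o(1)$, and the use of Fubini's theorem above is justified.

It remains to consider $y<x_0/e$. In case $(i)$, $d_\eta\ge0$ there. In case $(ii)$, choose $a_+>a$ and $0<\delta<a_+-a$. Then
\[
|d_\eta(y)|\le C\eta^{-2}(y/x_0)^{a_+/\gamma}\le C\eta^{-2}y^{a_+}e^{-a_+/\gamma}\le C\eta^{-2}y^{a_+}\gamma^{2+2\delta}\le C\eta^{2\delta}y^{a_+-1-\delta},
\]
and this region contributes $O(\eta^{2\delta})$.
\end{proof}

\section{Proofs}\label{app:proofs}

\subsection*{Preliminary inequalities}

We use Hardy's inequality in the following form. If $u$ is locally absolutely continuous, $a\ne0$ and $xu'\in\Hs_a$, then $u$ has a finite limit $u_*$ at infinity (if $a>0$) or at 0 (if $a<0$), and
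\begin{equation}\label{eqn:hardy}
\|u-u_*\|_a\le|a|^{-1}\|xu'\|_a .
\end{equation}
Rescaling the elementary bound $\int_1^2f'^2\le C\int_1^2(f^2+f''^2)$ and summing over dyadic intervals gives, for $y\ge0$,
\begin{equation}\label{eqn:interp}
\int_y^\infty x^{2c-1}f'^2\,dx\le C\int_y^\infty x^{2c-1}\{(f/x)^2+(xf'')^2\}\,dx .
\end{equation}
We also use the van Trees inequality \citep{Gill95}. Consider $n$ i.i.d.\ observations from a smooth one-parameter model with Fisher information at most $\mathcal I$. Let the prior have a smooth compactly supported density with Fisher information $\mathcal I_0$. Then any estimator of an affine function of the parameter with slope $a$ has quadratic Bayes risk at least $a^2/(n\mathcal I+\mathcal I_0)$.

\subsection*{Proof of Lemma \ref{lem:hardy}}

If $f/x\in\Hs_c$, use (\ref{eqn:interp}) with $y=0$. If $c>0$, apply (\ref{eqn:hardy}) to $u=f'$ with $a=c$; here $u_*=0$ by (\ref{eqn:interp}) with $y=1$. This proves $(i)$. For $0<c<1$, the Cauchy-Schwarz inequality then gives $\int_0^x|f'|=o(x^{1-c})$, which is $(ii)$.

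For $c>0$ with $c\ne1$, (\ref{eqn:hardy}) applied to $u=f$ with $a=c-1$ gives $f-f_*\in\Hs_{c-1}$. If $c>1$, then $f_*=0$ because $f\in\Hs_c$. If $0<c\le1/2$, then $f_*=0$ by the moment condition.

Let $c\le0$. Apply (\ref{eqn:hardy}) to $u=xf'-f=x^2(f/x)'$ with $a=c-1$. If $u_*\ne0$, then $f(0+)=-u_*$, which contradicts $f\in\Hs_c$. Hence $x(f/x)'\in\Hs_c$. If $c<0$, apply (\ref{eqn:hardy}) to $f/x$, whose limit at 0 vanishes by the moment condition. If $c=0$, the function $t\mapsto e^{-t}f(e^t)$ is integrable and has a square integrable derivative. It is thus bounded and square integrable, which says that $f/x\in\Hs_0$. \qed

\subsection*{Proof of Proposition \ref{prop:norm}}

First suppose that $f$ is zero near infinity and constant near 0, the constant being 0 if $c\le1/4$. Integration by parts gives $\int x^{2c}f'f''=-c\|f'\|_c^2$. Also, $\Phi f(t)=\int x^{2c-1}e_tf\,dx$ with $e_t(x)=x^{1/4-c}\psi(2t\sqrt x)$. Since $\mu^2=(2c-1)^2$, a change of variable shows that $U\As_c=-\Bs U$, so $\As_ce_t=-t^2e_t$. If $c>1/4$, then $e_t$ is an entire function of $x$, so $x^{2c}(f'e_t-fe_t')\to0$ at 0. These facts give
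\begin{equation}\label{eqn:two}
\|\As_cf\|_c=\|xf''\|_c\qquad\text{and}\qquad\Phi\As_cf=-t^2\Phi f ,
\end{equation}
and the result follows for such $f$.

Both identities in (\ref{eqn:two}) pass to the limit when $f$, $f'$ and $xf''$ converge in $\Hs_c$, so it remains to approximate in that sense. Let $\chi$ be smooth, zero on $[0,1]$ and one on $[2,\infty)$, and recall that $f'\in\Hs_c$. The functions $(1-\chi(x/m))f(x)$ converge to $f$ as $m\to\infty$, so we may assume that $f$ is zero near infinity. If $f/x\in\Hs_c$, take $f_m(x)=\chi(mx)f(x)$. If $c>1/4$, take $f_m(x)=-\int_x^\infty\chi(my)f'(y)\,dy$. In both cases $f_m'\to f'$ and $xf_m''\to xf''$ by dominated convergence. Finally $f_m\to f$, in the second case by (\ref{eqn:hardy}). \qed

\subsection*{Proof of Proposition \ref{prop:layer}}

Let $h=x^{\alpha-1}$. Finiteness follows from (\ref{eqn:T2}) with $\eta=1$ if $0<c+\alpha-1<1$, and from (\ref{eqn:T3}) if $\alpha=c=1$. Suppose that $B_{c,\alpha}=0$. By (\ref{eqn:scale}), $T_\eta h=h$ for all $\eta$, so $A_\eta=0$ in Lemma \ref{lem:weak}. If $\alpha=1$, take $\varphi(0)=1$; then $A=-1/2$, contradicting part $(ii)$ of that lemma. Otherwise take $\varphi\ge0$, nonzero and with compact support in $(0,\infty)$, so that $A=\frac12\int y\varphi h''$. For $\alpha<1$ we get $A>0$, contradicting $(i)$. For $1<\alpha<2$ we get $A<0$, contradicting $(ii)$. \qed

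\subsection*{Proof of Theorem \ref{thm:exact}}

\underline{Integrated variance term:} The bump attached to an observation $y$ is $k_y(x)=x^{-1}\ell(\gamma(y),\log(x/y))$. Its squared norm is
\[
\|k_y\|_c^2=\eta^{-1}y^{2c-2}\sqrt{\eta^2+y}\;\kappa(\gamma(y)),\qquad\kappa(\gamma)=\int e^{(2c-2)\gamma z}\{\gamma\ell(\gamma,\gamma z)\}^2dz .
\]
By Lemma \ref{lem:kern}, $\kappa$ extends to a positive continuous function on $[0,1]$ with $\kappa(0)=1/(2\sqrt\pi)$. Hence $\E\|k_X\|_c^2<\infty$ if and only if $\E(X^{2c-2}+X^{2c-3/2})<\infty$. In that case $\eta\,\E\|k_X\|_c^2\to V(f)/(2\sqrt\pi)$, by dominated convergence.

We always have $\hat f_\eta\in\Hs_c$ and $\hat f_\eta\ge k_{X_1}/n\ge0$. So a finite risk forces $f\in\Hs_c$ and $\E\|k_X\|_c^2<\infty$. Conversely, under these conditions,
\[
R(\hat f_\eta,f)=\|T_\eta f-f\|_c^2+n^{-1}\big(\E\|k_X\|_c^2-\|T_\eta f\|_c^2\big),
\]
and $\|T_\eta f\|_c=O(1)$ by (\ref{eqn:T0}). By (\ref{eqn:T2}), $T_\eta h\to h$ for smooth $h$ with compact support in $(0,\infty)$. By (\ref{eqn:T0}) this extends to all $h\in\Hs_c$. This proves the finiteness criterion and $(i)$.

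\ppn\underline{Saturation:} Suppose that $2\eta^{-2}(T_\eta f-f)$ is bounded in $\Hs_c$ along some sequence $\eta\to0$. Along a subsequence it converges weakly to some $g\in\Hs_c$. Lemma \ref{lem:weak}$(i)$ gives $xf''\le g$ in the sense of distributions. Put $f_1(x)=\int_1^x(x-y)g(y)\,dy/y$, so that $xf_1''=g$. Then $f-f_1$ is almost everywhere equal to a concave function, and so is bounded above on $(0,1)$. For $x<1$,
\[
|f_1(x)|\le\int_x^1|g|\le\|g\|_c\Big(\int_x^1y^{1-2c}dy\Big)^{1/2}.
\]
As $f\ge0$, we conclude that $f(x)=O(x^{-a})$ at 0 for every $a>\max(0,c-1)$. By admissibility we can take $a<\xi/\sin^2\theta$. Lemma \ref{lem:weak}$(ii)$ now applies and gives $xf''=g\in\Hs_c$. This proves $(ii)$.

\ppn\underline{Integrated squared bias term:} Let $xf''\in\Hs_c$. By Lemma \ref{lem:hardy}, $Df$ and $D^2f$ belong to $\Hs_{c-1}$, and so does $f$ if $c\notin(0,1]$. The moment condition is used here only when $c\le0$. Since $\gamma^2\le\eta^2/x$, every $h\in\Hs_{c-1}$ satisfies
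\begin{equation}\label{eqn:gam}
\|\gamma^2h\|_c\le\eta^2\|h\|_{c-1}\qquad\text{and}\qquad\|\gamma^3h\|_c=o(\eta^2).
\end{equation}
Put $a_\eta=f(\eta^2)$ if $0<c\le1$, and $a_\eta=0$ otherwise. We first show that
\begin{equation}\label{eqn:centre}
\|\gamma^3(f-a_\eta)\|_c=o(\eta^2).
\end{equation}
For $c\notin(0,1]$ this is (\ref{eqn:gam}). For $0<c\le1$, the substitution $x=\eta^2t$ and the Cauchy-Schwarz inequality give
\[
\eta^{-4}\|\gamma^3(f-a_\eta)\|_c^2\le\int_0^\infty\frac{t^{2c-1}}{(1+t)^3}\,\Big|\int_1^ty^{1-2c}dy\Big|\,\Big|\int_{\eta^2}^{\eta^2t}x^{2c-1}f'^2dx\Big|\,dt .
\]
The last factor is at most $\|f'\|_c^2$ and tends to 0 for each $t$. The product of the other two is integrable. This proves (\ref{eqn:centre}).

Let $\phi$ be a smooth probability density supported in $[-1,1]$, and $f_\delta(x)=\int f(xe^{-\delta t})\phi(t)\,dt$. Then $D^jf_\delta\in\Hs_{c-1}$ for $j=1,2,3$, and
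\[
e(\delta):=\textstyle\sum_{j=0}^2\|D^j(f-f_\delta)\|_{c-1}\to0\qquad\text{as }\delta\to0,
\]
the term $j=0$ being $O(\delta\|Df\|_{c-1})$. Write $f=(f-f_\delta)+(f_\delta-a_\eta)+a_\eta$. Apply (\ref{eqn:T2}) to the first term and (\ref{eqn:T3}) to the second. With (\ref{eqn:gam}) and (\ref{eqn:centre}), for fixed $\delta$,
\[
\|T_\eta f-f-a_\eta(T_\eta1-1)-\tfrac12\gamma^2x^2f_\delta''\|_c\le C\eta^2e(\delta)+o(\eta^2),
\]
where the term in $a_\eta$ is absent if $c\notin(0,1]$. Now $\eta^{-2}\gamma^2x^2f_\delta''\to xf_\delta''$ in $\Hs_c$, and $\|xf_\delta''-xf''\|_c\le e(\delta)$. Letting $\eta\to0$ and then $\delta\to0$, we obtain, in $\Hs_c$,
\[
T_\eta f-f=\tfrac12\eta^2xf''+a_\eta(T_\eta1-1)+o(\eta^2).
\]
For $0<c\le1$, (\ref{eqn:scale}) shows that the functions $\eta^{-2c}(T_\eta1-1)$ are dilates of $T_11-1$ with constant squared norm $B_c$. They concentrate at the origin, so they tend weakly to 0. The two leading terms are therefore asymptotically orthogonal. As $\|xf''\|_c>0$, (\ref{eqn:bias}) follows. \qed

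\subsection*{Proof of Proposition \ref{prop:power}}

Here $\E(X^{2c-2})<\infty$ if and only if $c>1-\alpha/2$, which proves the first claim. In the second case $0<\alpha<2$ and $0<\rho<1$. Put $h=f-ax^{\alpha-1}$. Given $\delta>0$, choose $x_0$ with $|D^jh|\le\delta x^{\alpha-1}$ on $(0,x_0)$ for $j\le2$. By (\ref{eqn:interp}) and $\rho<1$, the integrals $\int_{x_0}^\infty x^{2c-3}(D^jh)^2$ are finite. So (\ref{eqn:T2}) gives $\|T_\eta h-h\|_c\le C\delta\eta^{2\rho}+O(\eta^2)$, and this norm is $o(\eta^{2\rho})$. By (\ref{eqn:scale}), $\|T_\eta(x^{\alpha-1})-x^{\alpha-1}\|_c^2=B_{c,\alpha}\eta^{4\rho}$. Conclude with Proposition \ref{prop:layer} and Theorem \ref{thm:exact}$(i)$. \qed

\subsection*{Proof of Theorem \ref{thm:minimax}}

Write $V=V(f_0)$ and $w=w_{f_0}$. The definitions of $N_n$ and $P$ give
\[
QN_n^{-2s}=\frac{VN_n}{\pi n}\int_0^1(u^s-u^{2s})\,du,\qquad Pn^{-\frac{2s}{2s+1}}=\frac{VN_n}{\pi n}\int_0^1(1-u^s)\,du .
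\]
\underline{Upper bound:} We have $1-\lambda_n(t)\le(t/N_n)^s\ind{t>\sqrt{N_n}}$. Writing $f=(f-f_0)+f_0$, the $L_2$-norm of $(1-\lambda_n)\Phi f$ is thus at most $N_n^{-s}(\sqrt Q+o(1))$, uniformly on $\Fs_\epsilon$. Also $\int\lambda_n^2\sim N_n\int_0^1(1-u^s)^2du$. Hence
\begin{equation}\label{eqn:pinsker}
\sup_{f\in\Fs_\epsilon}\int(1-\lambda_n)^2(\Phi f)^2+\frac V{\pi n}\int\lambda_n^2\le(P+o(1))\,n^{-\frac{2s}{2s+1}} .
\end{equation}
As $v_f\le(1+\epsilon)v_{f_0}$, the bound follows from (\ref{eqn:v}) and (\ref{eqn:risk}).

\ppn\underline{Lower bound, the prior:} We follow Pinsker's Bayesian method, with a prior made of short wave packets. Fix $\delta\in(0,1)$; constants may depend on it. As $w$ is continuous, there is a finite union $S$ of compact intervals in $(0,\infty)$ on which $w>0$, with $V_S:=\int_Sw\ge(1-\delta)V$. Put $N=(1-\delta)N_n$, $m=\lceil\log n\rceil$ and $b=\pi m/N$, so that $b\to0$. Below, $j$ runs over the integers with $S_j=[jb,(j+1)b]\subset S$, and $k$ over the integers with $\delta m\le k<m$. There are $O(N)$ pairs $(j,k)$. With $w_j=\min_{S_j}w$, we have $b\sum_jw_j\to V_S$.

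Let $\chi$ be smooth with compact support in $(0,1)$, $0\le\chi\le1$ and $\int\chi\ge1-\delta$. Define
\[
u_{jk}(r)=\sqrt{2/b}\,\cos\{\pi k(r/b-j)\}\ind{r\in S_j},\qquad\chi_j(r)=\chi(r/b-j),\qquad e_{jk}=\chi_j\,(u_{jk}-\kappa_{jk}b^{-1/2}).
\]
The $u_{jk}$ are orthonormal. The constant $\kappa_{jk}$ is chosen so that $\int r^{3/2-2c}e_{jk}\,dr=0$, which means $\int U^{-1}e_{jk}\,dx=0$. Two integrations by parts show that $\kappa_{jk}=O(m^{-2})$. Uniformly in $(j,k)$, it follows that $\int e_{jk}^2\le1+o(1)$ and $\int e_{jk}u_{jk}\ge1-\delta-o(1)$.

Let $\zeta_{jk}$ be i.i.d., with a smooth compactly supported density, second moment at most 1 and Fisher information at most $1+\delta$. A smoothly truncated and rescaled Normal density will do. Set
\[
\vartheta_{jk}=\sigma_{jk}\zeta_{jk},\qquad\sigma_{jk}^2=\frac{w_j}n\{(m/k)^s-1\},\qquad h=\sum_{j,k}\vartheta_{jk}e_{jk},\qquad f_\vartheta=f_0+U^{-1}h .
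\]
On the support of the prior, $\vartheta_{jk}=O(n^{-1/2})$. So $\int h^2=O(N/n)$ and $\sup|h|=O(m/\sqrt{nb})=O(\sqrt{mN/n})\to0$. Hence $f_\vartheta/f_0\to1$ uniformly on the set where $f_\vartheta\ne f_0$. For large $n$, each $f_\vartheta$ is therefore a density with $|f_\vartheta-f_0|\le\epsilon f_0$.

\ppn\underline{Lower bound, the smoothness constraint:} Choose a polynomial $p$ with $p(u)\ge u^{s/2}$ on $[0,\infty)$ and $p(u)\le(1+\delta/4)u^{s/2}$ on $[\delta^2,1]$. To get one, approximate $u^{s/2}$ uniformly from above on $[0,4]$ and add a high power of $u/2$. As $h$ is smooth with compact support in $(0,\infty)$, $H_\mu\Bs^ih=t^{2i}H_\mu h$ for all $i$. Thus
\[
[f_\vartheta-f_0]_s\le N^s\,\|p(\Bs/N^2)h\|_{L_2}.
\]
Expand the right-hand side by Leibniz's rule. Each operator $N^{-1}d/dr$ falling on $\chi_j$ produces a factor $O(1/m)$, and each occurrence of the potential in $\Bs/N^2$ a factor $O(N^{-2})$. Applied to $u_{jk}$, the operator $N^{-1}d/dr$ multiplies by $\pm k/m$ and exchanges the cosine and sine systems, each of which is orthonormal on $S_j$. The terms in $\kappa_{jk}$ have norm $O(m^{-3/2}|\vartheta|)$, with $|\vartheta|$ the Euclidean norm. Hence, in $L_2$,
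\[
p(\Bs/N^2)h=\sum_j\chi_j\sum_kp(k^2/m^2)\,\vartheta_{jk}u_{jk}+O(|\vartheta|/m).
\]
Since $0\le\chi_j\le1$ and $k/m\ge\delta$, for large $n$,
\[
[f_\vartheta-f_0]_s^2\le(1+\delta)N^{2s}\sum_{j,k}(k/m)^{2s}\vartheta_{jk}^2 .
\]
The right-hand side has variance $O(N^{4s+1}/n^2)=O(1/N)$. Its mean is at most
\[
(1+\delta+o(1))\frac{VN^{2s+1}}{\pi n}\int_0^1(u^s-u^{2s})\,du=(1+\delta)(1-\delta)^{2s+1}Q+o(1),
\]
and $(1+\delta)(1-\delta)^{2s+1}<1$. By Chebyshev's inequality, $\P(f_\vartheta\notin\Fs_\epsilon)\to0$.

\ppn\underline{Lower bound, the Bayes risk:} All $f_\vartheta$ lie in a ball of $\Hs_c$ with centre $f_0$ and squared radius $O(N/n)$. Given an estimator $\bar f$, let $\bar f^*$ be its projection on this ball (or $f_0$, if $\bar f\notin\Hs_c$). At every $f_\vartheta$, the loss of $\bar f^*$ is $O(N/n)$ and does not exceed that of $\bar f$. Therefore
\[
\sup_{f\in\Fs_\epsilon}R(\bar f,f)\ge\E\|\bar f^*-f_\vartheta\|_c^2-o(N/n),
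\]
where the expectation includes the prior. The Fisher information for $\vartheta_{jk}$ in one observation is $\int e_{jk}^2/w_{f_\vartheta}\,dr\le(1+o(1))/w_j$. Apply the van Trees inequality to the estimand $\int u_{jk}Uf_\vartheta$, conditionally on the other coordinates of $\vartheta$, and sum using Bessel's inequality. This gives
\begin{align*}
\E\|\bar f^*-f_\vartheta\|_c^2&\ge(1-o(1))\frac{(1-\delta)^2}{1+\delta}\sum_{j,k}\frac1{n/w_j+\sigma_{jk}^{-2}}
=(1-o(1))\frac{(1-\delta)^2}{1+\delta}\sum_{j,k}\frac{w_j}n\{1-(k/m)^s\}\\
&=(1-o(1))\frac{(1-\delta)^2}{1+\delta}\,\frac{V_SN}{\pi n}\int_\delta^1(1-u^s)\,du .
\end{align*}
Letting $n\to\infty$ and then $\delta\to0$ completes the proof. \qed

\subsection*{Proof of Theorem \ref{thm:oracle}}

All constants and all $o$ and $O$ terms are uniform in $f$ and $j$. Fix a block $I=I_j$, and let $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L_2(I)$. Put
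\[
m=\|\Phi f\|^2,\quad v=\E\|Z_1\|^2,\quad d=\frac vn,\quad\tau=\E\langle Z_1,Z_2\rangle^2,\quad G=\frac1{n^2}\sum_k\|Z_k\|^2,\quad Y=\frac1{n^2}\sum_{k\ne l}\langle Z_k,Z_l\rangle .
\]
Then $\|\hat\Phi\|^2=Y+G$ and $\hat\lambda_j=Y_+/(Y_++G)$.

\ppn\underline{Moment bounds:} Since $|I|\ge\log n$ and $|v_f-v_{f_0}|\le\epsilon v_{f_0}$, (\ref{eqn:v}) gives
\begin{equation}\label{eqn:vblock}
1-\epsilon-o(1)\le\frac{\pi v}{V(f_0)|I|}\le1+\epsilon+o(1).
\end{equation}
The variables $\|Z_k\|^2/v$ have mean 1 and are bounded by $CX_k^{2c-3/2}$. As $f\le2f_0$, they are uniformly integrable. Truncating them at a large fixed level and using Chebyshev's and Hoeffding's inequalities, we get, for some $a>0$,
\begin{equation}\label{eqn:G}
\E|G-d|=o(d),\qquad\P(G<3d/4)\le e^{-an}.
\end{equation}
Next, $\sqrt\tau$ is the Hilbert-Schmidt norm of the kernel $\E Z_1(t)Z_1(t')=\int w_f(r)\psi(tr)\psi(t'r)\,dr$ on $I\times I$. Split $w_f=w^{(1)}+w^{(2)}$. Bounding the first part pointwise, and using the isometry $H_\mu$ in $t'$ for the second,
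\[
\sqrt\tau\le C|I|\,\|w^{(1)}\|_{L_1}+C|I|^{1/2}\|w^{(2)}\|_{L_2}.
\]
Taking $w^{(1)}=w_f\ind{w_{f_0}>M}$ with $M$ arbitrarily large shows that $\tau=o(v^2)$. If $W(f_0)=\int w_{f_0}^2\,dr$ is finite, taking $w^{(1)}=0$ shows that $\tau=O(v)$. Finally, $m^2\le\tau$ and $\E\langle Z_1,\Phi f\rangle^2\le m\sqrt\tau$. As $\E Y=(1-1/n)m$, the variance formula for $U$-statistics gives
\begin{equation}\label{eqn:Y}
\E(Y-m)^2\le4m\sqrt\tau/n+3\tau/n^2 .
\end{equation}

\ppn\underline{Risk on one block:} Let $\lambda^*=m/(m+d)$ and $\rho=md/(m+d)=\min_l\{(1-l)^2m+l^2d\}$. Then $\E\|\lambda^*\hat\Phi-\Phi f\|^2\le\rho$. We bound $\Delta=(\hat\lambda_j-\lambda^*)^2\|\hat\Phi\|^2$. With $S=Y_++G\ge\|\hat\Phi\|^2$,
\[
|\hat\lambda_j-\lambda^*|\,S\le A_1+A_2,\qquad A_1=(1-\lambda^*)|Y_+-m|,\qquad A_2=\lambda^*|G-d| .
\]
As $|\hat\lambda_j-\lambda^*|\le1$, either $\Delta\le2A_2$ or $\Delta\le\min(2A_1,4A_1^2/S)$. In the second situation there are three cases. If $|Y_+-m|>(m+d)/4$, then $2A_1\le8d(Y_+-m)^2/(m+d)^2$. If $|Y_+-m|\le(m+d)/4$ and $G\ge3d/4$, then $S\ge(m+d)/2$, and $4A_1^2/S$ obeys the same bound. In the remaining case, $G<3d/4$ and $2A_1\le d$. Altogether,
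\[
\Delta\le2\lambda^*|G-d|+\frac{8d\,(Y-m)^2}{(m+d)^2}+d\,\ind{G<3d/4}.
\]
By (\ref{eqn:G}) and (\ref{eqn:Y}), $\E\Delta\le\rho\,\{o(1)+32\sqrt\tau/v\}+24\tau/(nv)+de^{-an}$. Since $\tau=o(v^2)$, for any fixed $\delta>0$,
\begin{equation}\label{eqn:block}
\E\|\hat\lambda_j\hat\Phi-\Phi f\|^2\le(1+\delta)\rho+(1+1/\delta)\E\Delta\le(1+\delta+o(1))\rho+C_\delta\Big(\frac\tau{nv}+de^{-an}\Big).
\end{equation}

\ppn\underline{Summation over blocks:} We have $t_J=O(n^\omega)$ and $J=O(\log^2n)$. So the last terms of (\ref{eqn:block}) sum to $o(n^{\omega-1})$, and to $O(n^{-1}\log^2n)$ if $W(f_0)<\infty$. Let $\lambda$ be as in the theorem, and take $l=\lambda(t_{j-1})$ in the definition of $\rho=\rho_j$. By monotonicity and (\ref{eqn:vblock}),
\[
\rho_j\le\int_{I_j}(1-\lambda)^2(\Phi f)^2+(1+\epsilon+o(1))\frac{V(f_0)}{\pi n}\,\lambda^2(t_{j-1})|I_j| .
\]
Here $|I_1|=\log n$, and $\lambda^2(t_{j-1})|I_j|\le(1+1/\log n)\int_{I_{j-1}}\lambda^2$ for $j\ge2$. The frequencies $t\ge t_J$ contribute $\int_{t_J}^\infty(1-\lambda)^2(\Phi f)^2$ to the risk, because $\lambda=0$ there. Choose $\delta$ with $(1+\delta)(1+\epsilon)<1+2\epsilon$, sum over $j$, and absorb the term $O(n^{-1}\log n)$ from the first block into $r_n$. \qed

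\end{document}
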